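# A short proof of outer factorization in finite subdiagonal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blecher and Labuschagne proved that every element of a noncommutative $L^p$ space with positive Fuglede–Kadison determinant is a unitary times an outer element of Arveson's $H^p$. We prove this theorem, and their determinant criterion for outer elements, directly from the definition of a subdiagonal algebra. A telescoping product gives Jensen's inequality in a few lines. That inequality shows that the unitary factor of a positive invertible operator depends uniformly continuously on its logarithm, within any commuting family. The theorem then follows by truncation, for all $0<p\le\infty$ at once.

## 1. The theorem and its known proofs

Let $M$ be a von Neumann algebra with a faithful normal tracial state $\tau$, and let $L^p=L^p(M,\tau)$. Let $A\subset M$ be a weak\* closed unital subalgebra, let $D=A\cap A^*$, and let $\Phi:M\to D$ be the trace-preserving conditional expectation. We assume that $A$ is *subdiagonal* [1]:

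$$\Phi(ab)=\Phi(a)\Phi(b)\quad(a,b\in A),\qquad A+A^*\text{ is weak* dense in }M.$$

Write $[S]_p$ for the closure of $S$ in $L^p$, or the weak\* closure if $p=\infty$. Put $H^p=[A]_p$ and $A_0=A\cap\ker\Phi$. Let $A^{-1}$ be the group of invertible elements of the algebra $A$.

The Fuglede–Kadison determinant is $\Delta(x)=\exp\tau(\log|x|)\in[0,\infty)$. An element $h\in H^p$ is *outer* if $1\in[hA]_p$, or equivalently $[hA]_p=H^p$. It is *strongly outer* if also $\Delta(h)>0$.

**Theorem.** *Let $0<p\le\infty$.*

1. *An element $f\in L^p$ has $\Delta(f)>0$ if and only if $f=uh$ with $u\in M$ unitary and $h\in H^p$ strongly outer.*
2. *This factorization is unique up to replacing $(u,h)$ by $(uw,w^*h)$ with $w\in D$ unitary. Moreover, $f\in H^p$ if and only if $u\in A$.*
3. *Every outer $h\in H^p$ satisfies $\Delta(\Phi(h))=\Delta(h)$. Conversely, if $h\in H^p$ and $\Delta(\Phi(h))=\Delta(h)>0$, then $h$ is outer.*

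For $p<1$, the map $\Phi$ is defined on $H^p$ after Lemma 2.

### Previous work

For $p\ge1$ the theorem is due to Blecher and Labuschagne [4, Theorem 4.4, Corollaries 4.14 and 4.15]. Bekjan and Xu [3] deduced the case $p<1$ from that case. The survey [5] gives a simpler treatment when $D=\mathbb C1$, and [6] studies elements of determinant zero.

The simplest complete route that I know has four stages.

- Start from Arveson's factorization of invertible operators [1] and Exel's maximality theorem [8].
- Prove Jensen's inequality $\Delta(\Phi(a))\le\Delta(a)$. This was open from 1967 until Labuschagne [12] settled it by induction on dyadic exponents, with a Newton iteration for square roots inside each step. The later proofs of Bekjan–Xu [3] and Nayak [14] adapt that argument.
- Derive $L^p$ Szegő formulas. Use them, with Riesz factorization [13], to prove part 3.
- Use part 3, Szegő's formula and a projection argument to factor in $L^2$. Pass to $L^1$ by factoring twice, and then to other exponents using Saito's theorem $H^1\cap L^p=H^p$ [16].

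### What is new

The contribution is the proof, which assumes none of the results just listed. Two arguments, which I have not found in the literature, replace the last three stages.

- **Lemma 2** obtains Jensen's inequality from one telescoping product and Hölder's inequality.
- **Lemma 3** proves $\|u(s)-u(t)\|_2^2\le8\|\log s-\log t\|_1$ for the normalized unitary factors of commuting positive invertible operators. So the unitary factors of the truncations of $|f|$ converge, and the limit factors $|f|$.

Szegő's formula, Riesz factorization and the transfer of factorizations between exponents are no longer needed. Neither is the Brown–Haagerup–Schultz theory of the determinant. To make the proof complete, Lemma 1 reproves the theorems of Arveson and Exel.

The proof occupies Sections 3 and 4. Section 5, which is not needed for it, recovers the Szegő formulas of [3, 4] as short consequences.

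## 2. Standard facts

The following facts do not involve $A$; see [9, 15]. The predual of $M$ is $L^1$, the algebra $M$ is dense in $L^p$ for $p<\infty$, and every isometry in $M$ is unitary. For $p<1$, $\|\cdot\|_p^p$ is subadditive. Hölder's inequality $\|xy\|_r\le\|x\|_p\|y\|_q$ holds for all exponents in $(0,\infty]$ with $1/r=1/p+1/q$. For $p\ge1$, $\Phi$ is a contractive, trace-preserving $D$-bimodule projection of $L^p$ onto $L^p(D)$, and it is orthogonal for $p=2$.

We use two elementary consequences.

**Determinants.** For $x\in L^p$, scalar integration against the spectral distribution of $|x|$ gives
$$\|x\|_q\downarrow\Delta(x)\qquad(q\downarrow0).$$
Hölder's inequality therefore gives $\Delta(xy)\le\Delta(x)\Delta(y)$. Equality holds if either factor is invertible in $M$. For example, apply the inequality to $x=(xy)y^{-1}$, and note that $\Delta(y^{-1})=\Delta(y)^{-1}$ by polar decomposition.

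**Bounded convergence.** Suppose $(x_n)$ is bounded in $M$ and $\|x_n\|_2\to0$. Then $x_n\to0$ weak\* and in every $L^p$ with $p<\infty$. For such $p$, density of $M$ gives $\|x_ny\|_p\to0$ for every $y\in L^p$.

## 3. Bounded operators

Multiplicativity of $\Phi$ gives $A\perp A_0^*$ in $L^2$, and $A+A_0^*=A+A^*$ is dense in $L^2$. Hence
$$H^2=\{x\in L^2:\tau(xA_0)=0\}.\tag{1}$$

The first lemma uses the projection method of Helson–Lowdenslager [11] and Arveson [1], together with the classical device of factoring an annihilating functional.

**Lemma 1 (Exel, Arveson).**

(a) *$M\cap H^2=A$.*

(b) *Every positive invertible $s\in M$ can be written $s=uh$, with $u\in M$ unitary, $h\in A^{-1}$ and $\Phi(h)\ge0$.*

*Proof.* Let $k\in L^2$ satisfy $k\ge\varepsilon1$ for some $\varepsilon>0$. Put $K=[kA]_2$ and $K_0=[kA_0]_2$. We first show that $K=uH^2$ for a unitary $u$.

Let $v$ be the orthogonal projection of $k$ onto $K\ominus K_0$. Since $vA_0\subset K_0$, we have $\tau(v^*vA_0)=0$. So the selfadjoint element $v^*v-\Phi(v^*v)$ of $L^1$ annihilates $A_0+D+A_0^*$, and it vanishes by weak\* density. Thus $|v|\in L^2(D)$.

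Let $e\in D$ be the kernel projection of $|v|$. Since $k^{-1}v\in1+[A_0]_2$,
$$e=\Phi(k^{-1}v)e=\Phi(k^{-1}ve)=0.$$
Hence $v=u|v|$ with $u$ unitary. The space $K\ominus K_0$ is a closed right $D$-module, so it contains $u=\lim_n v(|v|+1/n)^{-1}$. From $u\in K$ we get $uH^2\subset K$. From $u\perp kA_0$ and (1) we get $u^*k\in H^2$, so $K\subset uH^2$.

(a) Let $x\in M\cap H^2$, and let $g\in L^1$ satisfy $\tau(gA)=0$. Write $g=yk$ with $k=(1+|g|)^{1/2}$ and $y=gk^{-1}\in L^2$. Then $\tau(yK)=0$. Since $Ax\subset H^2$ and $x$ is bounded, $H^2x\subset H^2$. Hence $kx\in uH^2x\subset K$, and $\tau(gx)=\tau(ykx)=0$. By Hahn–Banach, $x\in A$.

(b) Take $k=s$. Then $sH^2=uH^2$, so $h=u^*s$ and $h^{-1}=s^{-1}u$ both lie in $M\cap H^2=A$. Thus $\Phi(h)$ is invertible in $D$. Write $\Phi(h)=w|\Phi(h)|$ with $w\in D$ unitary, and replace $(u,h)$ by $(uw,w^*h)$. ∎

For each positive invertible $s\in M$, fix such a factorization
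$$s=u(s)h(s),\qquad\text{with }u(1)=h(1)=1.$$

The next inequality is due to Labuschagne [12] for $q=2^{-n}$ and $a\in A^{-1}$, and to Bekjan–Xu [3] in general. Splitting an operator into $n$th roots is a familiar way to change exponents in a factorization theorem, as in [3, Theorem 3.1]. Here it proves the inequality itself.

**Lemma 2.** *$\|\Phi(a)\|_q\le\|a\|_q$ for all $a\in A$ and $0<q<\infty$.*

*Proof.* Let $s=|a|+\varepsilon1$ and choose an integer $n$ with $nq\ge1$. For $0\le j\le n$, put $u_j=u(s^{j/n})$ and $h_j=h(s^{j/n})$. The elements
$$b_j=h_jh_{j-1}^{-1}=u_j^*s^{1/n}u_{j-1}\quad(1\le j\le n),\qquad c=ah_n^{-1}=as^{-1}u_n$$
lie in $A$. They satisfy $\|c\|_\infty\le1$ and $a=c\,b_n\cdots b_1$. Since $\Phi$ is multiplicative on $A$ and contractive on $L^{nq}$, Hölder's inequality gives
$$\|\Phi(a)\|_q\le\prod_{j=1}^n\|\Phi(b_j)\|_{nq}\le\|s^{1/n}\|_{nq}^n=\|s\|_q.$$
Let $\varepsilon\to0$. ∎

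Thus $\Phi$ extends continuously from $A$ to $H^p$ for $p<1$ as well. For every $p$, continuity gives $\Phi(ah)=\Phi(a)\Phi(h)$ and $\|\Phi(h)\|_q\le\|h\|_q$ whenever $a\in A$, $h\in H^p$ and $q\le p$. Letting $q\to0$ gives Jensen's inequality:
$$\Delta(\Phi(h))\le\Delta(h)\qquad(h\in H^p).\tag{2}$$
Applying (2) to both $h(s)$ and $h(s)^{-1}$ gives
$$\Delta(\Phi(h(s)))=\Delta(s).\tag{3}$$

The next lemma bounds a trace from below by a determinant. That device is used in [4, Theorem 4.4] and [6, Section 2] to approximate $1$ by multiples of a given element of $H^p$. Here it will construct the outer factor. For matrix functions on the circle, continuity of spectral factors is studied in [2, 7].

**Lemma 3.** *If $s,t\in M$ are positive, invertible and commute, then*
$$\|u(s)-u(t)\|_2^2\le8\,\|\log s-\log t\|_1.$$

*Proof.* Suppose first that $s\le t$. Put $r=st^{-1}$, so that $0\le r\le1$, and put $\delta=-\tau(\log r)=\|\log s-\log t\|_1$. The operators $d_s=\Phi(h(s))$ and $d_t=\Phi(h(t))$ are positive and invertible. Since $u(s)^*r\,u(t)=h(s)h(t)^{-1}$, applying $\tau=\tau\circ\Phi$ and (3) gives
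$$\tau\big(u(s)^*r\,u(t)\big)=\tau\big(d_t^{-1/2}d_sd_t^{-1/2}\big)\ge\frac{\Delta(d_s)}{\Delta(d_t)}=\frac{\Delta(s)}{\Delta(t)}=e^{-\delta}\ge1-\delta.$$
Replacing $r$ by $1$ changes the left side by at most $\|1-r\|_1\le-\tau(\log r)=\delta$. Therefore
$$\|u(s)-u(t)\|_2^2=2-2\operatorname{Re}\tau\big(u(s)^*u(t)\big)\le4\delta.$$

In general, compare both $s$ and $t$ with $\max(s,t)$. The two resulting values $\delta_1,\delta_2$ have sum $\|\log s-\log t\|_1$, and $(2\sqrt{\delta_1}+2\sqrt{\delta_2})^2\le8(\delta_1+\delta_2)$. ∎

Finally, Lemma 1(a) extends to every exponent:
$$M\cap H^p=A\qquad(0<p\le\infty).\tag{4}$$
For $p\ge1$ this is immediate. Each $x\in M\cap H^p$ satisfies $\tau(xA_0)=0$, so it lies in $M\cap H^2$ by (1).

For $p<1$, let $a_n\in A$ converge to $x\in M$ in $L^p$. Put $y_n=a_n-x$ and $t_n=1+|y_n|$. The scalar inequalities $\log(1+\lambda)\le\lambda^p/p$ and $(\lambda/(1+\lambda))^2\le\lambda^p$, valid for $\lambda\ge0$, give
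$$\|\log t_n\|_1\to0,\qquad\|y_nt_n^{-1}\|_2=\|1-t_n^{-1}\|_2\to0.$$
By Lemma 3, $u(t_n)\to1$ in $L^2$. So the elements $a_nh(t_n)^{-1}=(x+y_n)t_n^{-1}u(t_n)$ of $A$ converge to $x$ in $L^2$. Again $x\in M\cap H^2=A$.

## 4. Proof of the theorem

**Part 1.** If $f=uh$ as stated, then $\Delta(f)=\Delta(h)>0$.

Conversely, let $f\in L^p$ have $\Delta(f)>0$. Then $|f|$ is injective and $\log|f|\in L^1$. The partial isometry in the polar decomposition of $f$ is unitary, so we may assume $f\ge0$. Put
$$s_n=\min(\max(f,1/n),n),\qquad u_n=u(s_n),\qquad h_n=h(s_n).$$
The $s_n$ commute and $\log s_n\to\log f$ in $L^1$. By Lemma 3, $u_n$ converges in $L^2$ to some $u$. Since $u^*u=\lim u_n^*u_n=1$ in $L^1$, the limit is a unitary in $M$. Set $h=u^*f$. Then
$$h_n-h=u_n^*(s_n-f)+(u_n-u)^*f,$$
$$hh_n^{-1}-1=u^*(fs_n^{-1}-1)u_n+u^*(u_n-u).$$

Both $s_n$ and $fs_n^{-1}$ are positive functions of $f$ dominated by $1+f$. If $p<\infty$, scalar dominated convergence gives $s_n\to f$ and $fs_n^{-1}\to1$ in $L^p$. Together with bounded convergence, this shows that both displayed sequences tend to $0$ in $L^p$. If $p=\infty$, they are bounded in $M$ and tend to $0$ in $L^2$, hence weak\*.

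Since $h_n\in A^{-1}$, it follows that $h\in H^p$ and $1\in[hA]_p$. Also $\Delta(h)=\Delta(f)>0$. So $h$ is strongly outer and $f=uh$.

For use in part 3, note that for finite $q\le p$, equation (3) gives
$$\|\Phi(h)\|_q=\lim_n\|\Phi(h_n)\|_q\ge\lim_n\Delta(s_n)=\Delta(h).$$
Letting $q\to0$ and using (2), we see that the factor just constructed satisfies
$$\Delta(\Phi(h))=\Delta(h).\tag{5}$$

**Part 2.** Suppose $f=uh=u'h'$ are two such factorizations. Then $uH^p=[fA]_p=u'H^p$. So $w=u^*u'$ and $w^*$ both lie in $M\cap H^p=A$. Thus $w\in D$, $u'=uw$ and $h'=w^*h$. Conversely, every unitary $w\in D$ gives such a factorization, because $w^*H^p=H^p$.

If $f\in H^p$, then $u\in[fA]_p\subset H^p$, so $u\in A$ by (4). If $u\in A$, then clearly $f\in H^p$.

**Part 3.** Let $h$ be outer. If $\Delta(h)=0$, the equality follows from (2). Otherwise apply parts 1 and 2 to $h=1\cdot h$. They give $h=wg$, where $w\in D$ is unitary and $g$ satisfies (5). Hence $h$ satisfies (5).

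Conversely, let $h\in H^p$ satisfy $\Delta(\Phi(h))=\Delta(h)>0$. By parts 1 and 2, $h=ug$ with $g$ outer and $u\in A$ unitary. By (2),
$$\Delta(h)=\Delta(\Phi(u)\Phi(g))\le\Delta(\Phi(u))\,\Delta(g)\le\|\Phi(u)\|_2\,\Delta(h).$$
So $\|\Phi(u)\|_2\ge1=\|u\|_2$. Since $\Phi$ is an orthogonal projection, $u=\Phi(u)\in D$. Therefore $[hA]_p=uH^p=H^p$. ∎

## 5. Consequences

This section recovers the other principal results of [4].

**The Riesz–Szegő theorem.** For $g\in L^1_+$ and $0<p<\infty$, the following are equivalent:

- $\Delta(g)>0$;
- $g=|h|^p$ for a strongly outer $h\in H^p$;
- $g=|h|^p$ for some $h\in H^p$ with $\Delta(\Phi(h))>0$.

The first implies the second by part 1 applied to $g^{1/p}$. The second implies the third by part 3, and the third implies the first by (2).

**Left–right symmetry.** The algebra $A^*$ is also subdiagonal, and the criterion in part 3 is invariant under adjoints. So an element $h\in H^p$ with $\Delta(h)>0$ is outer if and only if $[Ah]_p=H^p$.

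**The formula for $u$** [4, Theorem 4.10]. Let $f\in L^2$ have $\Delta(f)>0$, and let $f=uh$ be the factorization constructed above. Let $v$ be the orthogonal projection of $f$ onto $[fA_0]_2=u[A_0]_2$. Then $f-v=u\Phi(h)$. The operator $\Phi(h)=\lim\Phi(h_n)$ is positive and has determinant $\Delta(f)>0$. So $u$ is the unitary in the polar decomposition of $f-v$, and $\Delta(f-v)=\Delta(f)$.

**Szegő formulas.** Only here do we use two further standard results.

- The identity $\Delta(xy)=\Delta(x)\Delta(y)$ holds for all $x,y\in\bigcup_{p>0}L^p$ [10].
- The singular functionals on $M$ form an $M$-bimodule, and a positive singular functional vanishes on some net of projections increasing to $1$ [17, III.2.14 and III.3.8].

**Corollary.** *Let $0<p<\infty$ and $\mathcal S=\{a\in A:\Delta(\Phi(a))\ge1\}$.*

(a) *If $f\in L^p$, then $\inf_{a\in\mathcal S}\|fa\|_p=\Delta(f)$.*

(b) *If $\omega$ is a positive functional on $M$ with normal part $\tau(g\,\cdot)$, then $\inf_{a\in\mathcal S}\omega(|a|^p)=\Delta(g)$.*

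Part (a) is equivalent to [4, Corollary 3.2]. Part (b) is the Verblunsky–Kolmogorov–Krein formula, proved in [4] for $p=2$ and $\dim D<\infty$, and in [3] in general. The use of projections below follows [3].

*Proof.* By (2), $\Delta(a)\ge1$ for $a\in\mathcal S$. The lower bounds follow:
$$\|fa\|_p\ge\Delta(fa)\ge\Delta(f),\qquad \omega(|a|^p)\ge\big\|g^{1/2}|a|^{p/2}\big\|_2^2\ge\Delta(g).$$

For (a), let $s_n$ be the truncations of $|f|$ defined in Section 4. Monotone convergence for $\log^+$ and $\log^-$ gives $\Delta(s_n)\to\Delta(f)$, even if $\Delta(f)=0$. Dominated convergence gives $\lim\|fs_n^{-1}\|_p\le1$. By (3), $a_n=\Delta(s_n)h(s_n)^{-1}$ lies in $\mathcal S$. Since $\|fa_n\|_p=\Delta(s_n)\|fs_n^{-1}\|_p$, this proves (a).

For (b), let $\sigma$ be the singular part of $\omega$, let $s_n$ be the truncations of $g$, and let $0<\eta<1$. Choose a projection $e$ with $\tau(1-e)\le\eta$ and $\sigma(s_n^{-1/2}es_n^{-1/2})=0$. Put
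$$x=s_n^{-1/2}\big(e+\eta(1-e)\big)s_n^{-1/2},\qquad a=\Delta(x)^{-1/p}\,h(x^{1/p}).$$
Then $a\in\mathcal S$ by (3), and
$$\omega(|a|^p)=\frac{\omega(x)}{\Delta(x)}\le\eta^{-\eta}\Delta(s_n)\big(\tau(gs_n^{-1})+\eta\,\sigma(s_n^{-1})\big).$$
Let $\eta\to0$, and then let $n\to\infty$ as in (a). ∎

## References

1. W. B. Arveson, *Analyticity in operator algebras*, Amer. J. Math. 89 (1967), 578–642.
2. S. Barclay, *Continuity of the spectral factorization mapping*, J. London Math. Soc. (2) 70 (2004), 763–779.
3. T. N. Bekjan and Q. Xu, *Riesz and Szegö type factorizations for noncommutative Hardy spaces*, J. Operator Theory 62 (2009), 215–231; arXiv:0705.1947.
4. D. P. Blecher and L. E. Labuschagne, *Applications of the Fuglede–Kadison determinant: Szegö's theorem and outers for noncommutative $H^p$*, Trans. Amer. Math. Soc. 360 (2008), 6131–6147; arXiv:math/0609662. Numbering follows the arXiv version.
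5. D. P. Blecher and L. E. Labuschagne, *Von Neumann algebraic $H^p$ theory*, Contemp. Math. 435 (2007), 89–114; arXiv:math/0611879.
6. D. P. Blecher and L. E. Labuschagne, *Outers for noncommutative $H^p$ revisited*, Studia Math. 217 (2013), 265–287; arXiv:1304.0518.
7. L. Ephremidze, E. Shargorodsky and I. Spitkovsky, *Quantitative results on continuity of the spectral factorization mapping*, arXiv:1804.00039.
8. R. Exel, *Maximal subdiagonal algebras*, Amer. J. Math. 110 (1988), 775–782.
9. T. Fack and H. Kosaki, *Generalized $s$-numbers of $\tau$-measurable operators*, Pacific J. Math. 123 (1986), 269–300.
10. U. Haagerup and H. Schultz, *Brown measures of unbounded operators affiliated with a finite von Neumann algebra*, Math. Scand. 100 (2007), 209–263.
11. H. Helson and D. Lowdenslager, *Prediction theory and Fourier series in several variables*, Acta Math. 99 (1958), 165–202.
12. L. E. Labuschagne, *A noncommutative Szegö theorem for subdiagonal subalgebras of von Neumann algebras*, Proc. Amer. Math. Soc. 133 (2005), 3643–3646.
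13. M. Marsalli and G. West, *Noncommutative $H^p$ spaces*, J. Operator Theory 40 (1998), 339–355.
14. S. Nayak, *Jensen's inequality in finite subdiagonal algebras*, arXiv:1807.11652.
15. G. Pisier and Q. Xu, *Non-commutative $L^p$-spaces*, in Handbook of the Geometry of Banach Spaces, Vol. 2, North-Holland, 2003, 1459–1517.
16. K.-S. Saito, *A note on invariant subspaces for finite maximal subdiagonal algebras*, Proc. Amer. Math. Soc. 77 (1979), 348–352.
17. M. Takesaki, *Theory of Operator Algebras I*, Springer, 1979.
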